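\documentclass[]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\d}{\text{\rm d}}
\newcommand{\sG}{\mathcal{G}}

\newtheorem{stat}{Statement}[section]
\newtheorem{proposition}[stat]{Proposition}
\newtheorem{theorem}[stat]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[stat]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Moment bounds for fractional stochastic heat equations by a doubling argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Foondun, Liu and Omaba showed that the second moment of the solution to $\partial_t u=-(-\Delta)^{\alpha/2}u+\lambda\sigma(u)\dot F$, with Riesz noise of index $\beta$, grows exponentially at a rate of order $\lambda^{2\alpha/(\alpha-\beta)}$, even if the initial function is not bounded away from zero. We give a short proof. The lower bound is a single induction: on a ball of suitable size, a lower bound for the two-point function doubles at regular time intervals. The only inputs are Walsh's isometry and the scaling and positivity of the heat kernel. The same induction covers space-time white noise and gives the growth in $\lambda$ at fixed time.
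\end{abstract}

\section{Introduction and main results.}

Consider the equation
\begin{equation}\label{eq}
\frac{\partial u_t(x)}{\partial t}=-(-\Delta)^{\alpha/2}u_t(x)+\lambda\sigma(u_t(x))\dot F(t,x),\qquad x\in\R^d,\ t>0,
\end{equation}
where $0<\alpha\le 2$ and $\lambda>0$. The Gaussian noise $\dot F$ is white in time, and its spatial correlation is
\begin{equation*}
f(x,y):=|x-y|^{-\beta},\qquad 0<\beta<\min(\alpha,d).
\end{equation*}
The function $\sigma$ is Lipschitz, and there are positive constants $l_\sigma$ and $L_\sigma$ with
\begin{equation}\label{sigma}
l_\sigma|a|\le\sigma(a)\le L_\sigma|a|\qquad\text{for all }a\in\R.
\end{equation}
The initial function $u_0$ is bounded, nonnegative, and positive on a set of positive measure. It may have compact support, and then the solution without noise tends to zero. For space-time white noise, Conus and Khoshnevisan \cite{CoKh} asked whether the second moment still grows exponentially. The question was answered by Foondun, Liu and Omaba \cite{FLO}, who also treated \eqref{eq}, and independently by Chen and Dalang \cite{ChenDalang}. Our purpose is to give a simpler proof of the main theorem of \cite{FLO}.

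Write $p_t$ for the fractional heat kernel, and put $(\sG u)_t:=p_t*u_0$. As in \cite{Walsh,Dalang}, the solution is the unique predictable random field such that
\begin{equation}\label{mild}
u_t(x)=(\sG u)_t(x)+\lambda\int_0^t\int_{\R^d}p_{t-s}(x-y)\sigma(u_s(y))\,F(\d s\,\d y)
\end{equation}
and $\sup_{s\le t}\sup_{x}\E|u_s(x)|^2<\infty$ for each finite $t$. Throughout,
\begin{equation*}
\theta:=\frac{2\alpha}{\alpha-\beta}.
\end{equation*}
The following is \cite[Theorem 1.1]{FLO}.

\begin{theorem}\label{main}
There are positive constants $c,c',\tilde c,\tilde c'$, independent of $\lambda$, with the following properties. For every $t>0$,
\begin{equation}\label{upper}
\sup_{x\in\R^d}\E|u_t(x)|^2\le c\exp(c'\lambda^\theta t).
\end{equation}
For every $\lambda>0$ there is $T>0$ such that, whenever $t>T$,
\begin{equation}\label{lower}
\inf_{x\in B(0,t^{1/\alpha})}\E|u_t(x)|^2\ge\tilde c\exp(\tilde c'\lambda^\theta t).
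\end{equation}
Consequently, at every $x\in\R^d$,
\begin{equation}\label{lyap}
\tilde c'\lambda^\theta\le\liminf_{t\to\infty}\frac{\log\E|u_t(x)|^2}{t}\le\limsup_{t\to\infty}\frac{\log\E|u_t(x)|^2}{t}\le c'\lambda^\theta.
\end{equation}
\end{theorem}

The estimate behind \eqref{lower}, Proposition \ref{doubling}, holds for all $t$, $x$ and $\lambda$. It therefore also yields \cite[Theorem 1.2]{FLO}, in which the time is fixed and the noise becomes strong.

\begin{theorem}\label{excite}
For each $t>0$ and $x\in\R^d$,
\begin{equation*}
\lim_{\lambda\to\infty}\frac{\log\log\E|u_t(x)|^2}{\log\lambda}=\theta.
\end{equation*}
\end{theorem}

White noise needs no separate argument. The next statement contains \cite[Theorem 1.5]{FLO}, which is the answer to the question in \cite{CoKh}.

\begin{theorem}\label{white}
Let $d=1$ and $1<\alpha\le2$, and let $\dot F$ be space-time white noise. Then Theorems \ref{main} and \ref{excite} hold with $\theta=2\alpha/(\alpha-1)$. In this case it suffices that $|\sigma|$ satisfies \eqref{sigma}.
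\end{theorem}

The difficulty lies in the lower bound, so we recall how such bounds have been proved. In \cite{FLO}, the second moment is bounded below by an infinite series of multiple integrals. Each integral is localised along a chain of balls with varying radii, and the resulting series is summed by Gamma function estimates. Chen and Dalang \cite{ChenDalang}, for white noise, and Chen and Kim \cite{ChenKim}, for $\alpha=2$, estimate series of iterated kernels. On a ball, Nualart \cite{Nualart} uses a fractional Gronwall inequality for white noise, and the chaos expansion for Riesz noise with linear $\sigma$. For linear equations with data bounded below, one can also confine the paths in a Feynman--Kac formula to a ball and optimise its radius; see \cite{HHNT} and \cite[Section 4.3.2]{Tindel}, and see \cite{HuWang} for a version with Feynman diagrams. To reach Theorem \ref{main} by that route one needs the moment formula, a small ball estimate for stable paths, a comparison with the linear equation, and a further step for localised data. The proof below uses no series, renewal inequality, path representation or comparison theorem.

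Here is the idea. During a time $r$, a fixed proportion of the heat stays in a ball of radius $r^{1/\alpha}$, and on this ball $f$ is at least of order $r^{-\beta/\alpha}$. So in time $r$ the noise multiplies any lower bound for $\E[u_s(y)u_s(y')]$ on the ball by a constant times $\lambda^2r^{1-\beta/\alpha}$. We choose $r$ to make this factor equal to $2$, which makes $1/r$ a constant multiple of $\lambda^\theta$. We centre the ball at the point $x$ of interest and start at time $t/2$, when the deterministic term has already spread there. This leaves time for $\lfloor t/(2r)\rfloor$ doublings.

Several ingredients come from earlier work. Setting the polynomial decay of $\sG u$ against exponential growth is the strategy of \cite{FLO}, and a uniform lower bound for the two-point function is used in Remark 4.4 there, for data bounded below. Restricting to a ball and discarding short time lags appear in the Laplace transform arguments of \cite{FN,FGN}, which concern a fixed bounded domain and large $\lambda$. Adapting the radius to the strength of the noise is the idea of the small ball method mentioned above. Starting from a positive time is also a known device; compare \cite{FLN}. The upper bound is the weighted norm argument of Foondun and Khoshnevisan \cite{FK}. Our contribution is to observe that fixing the scale $r$ at the outset reduces the whole lower bound to a one-step induction.

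Section 2 records the facts we use. Theorem \ref{main} is proved in Section 3, and the other two theorems in Section 4. Section 5 concerns initial measures. We write $B(x,R)$ for the closed ball with centre $x$ and radius $R$.

\section{Preliminaries}

The kernel $p_t$ is the probability density with Fourier transform $e^{-t|\xi|^\alpha}$. Hence $p_1$ is bounded and continuous, and $p_t(z)=t^{-d/\alpha}p_1(t^{-1/\alpha}z)$. It is classical that $p_1$ is strictly positive, being a mixture of centred Gaussian densities. Let $\kappa>0$ be its minimum on $B(0,3\cdot2^{1/\alpha})$. By scaling, for every $\tau>0$,
\begin{equation}\label{kernel}
p_s(z)\ge\kappa\,\tau^{-d/\alpha}\qquad\text{if }\ \tau/2\le s\le\tau\ \text{ and }\ |z|\le3\tau^{1/\alpha}.
\end{equation}

A change of variables gives, for all $x\in\R^d$ and $R,s>0$,
\begin{align}
\iint_{B(x,R)\times B(x,R)}f(z,z')\,\d z\,\d z'&=AR^{2d-\beta},\label{A}\\
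\iint_{\R^d\times\R^d}p_s(x-z)p_s(x-z')f(z,z')\,\d z\,\d z'&=Ks^{-\beta/\alpha},\label{K}
\end{align}
where $A$ and $K$ are positive constants. They are finite because $|z|^{-\beta}$ is integrable on the unit ball and bounded outside it, while $p_1$ is bounded and integrable.

Finally, Walsh's isometry \cite{Walsh,Dalang}, applied to \eqref{mild}, reads
\begin{equation}\label{iso}
\begin{aligned}
\E[u_s(y)u_s(y')]={}&(\sG u)_s(y)\,(\sG u)_s(y')\\
&+\lambda^2\int_0^s\iint_{\R^d\times\R^d}p_v(y-z)\,p_v(y'-z')\\
&\qquad\times\E[\sigma(u_{s-v}(z))\sigma(u_{s-v}(z'))]\,f(z,z')\,\d z\,\d z'\,\d v.
\end{aligned}
\end{equation}
The first term and the integrand are both nonnegative, since $u_0\ge0$ and $\sigma\ge0$.

\section{Proof of Theorem \ref{main}.}

For $t>0$ and $x\in\R^d$, define
\begin{equation*}
g_t(x):=\inf\big\{(\sG u)_s(y):\ t/2\le s\le t,\ |y-x|\le t^{1/\alpha}\big\}.
\end{equation*}
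This quantity does not involve $\lambda$.

\begin{proposition}\label{doubling}
There is $c_0>0$, depending only on $d,\alpha,\beta$ and $l_\sigma$, such that for all $t>0$, $x\in\R^d$ and $\lambda>0$,
\begin{equation*}
\E|u_t(x)|^2\ge\tfrac12\,g_t(x)^2\exp(c_0\lambda^\theta t).
\end{equation*}
\end{proposition}

\begin{proof}
Write $g:=g_t(x)$, and define $r>0$ by
\begin{equation*}
\lambda^2l_\sigma^2\kappa^2A\,r^{1-\beta/\alpha}=4.
\end{equation*}
Then $1/r$ is a constant multiple of $\lambda^\theta$, so it is enough to prove that $\E|u_t(x)|^2\ge2^{\lfloor t/(2r)\rfloor}g^2$. If $r>t$, this follows by dropping the integral in \eqref{iso}.

Suppose that $r\le t$, and let $B:=B(x,r^{1/\alpha})$. We show by induction on $n\ge0$ that
\begin{equation}\label{claim}
\E[u_s(y)u_s(y')]\ge2^ng^2\qquad\text{for }\ y,y'\in B\ \text{ and }\ t/2+nr\le s\le t.
\end{equation}
For $n=0$, drop the integral in \eqref{iso} again. Now assume \eqref{claim}, and take $y,y'\in B$ and $t/2+(n+1)r\le s\le t$. In \eqref{iso}, keep only the part of the integral where $r/2\le v\le r$ and $z,z'\in B$. There, each heat kernel is at least $\kappa r^{-d/\alpha}$, by \eqref{kernel} with $\tau=r$. Also $t/2+nr\le s-v\le t$, so \eqref{sigma} and \eqref{claim} give
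\begin{equation*}
\E[\sigma(u_{s-v}(z))\sigma(u_{s-v}(z'))]\ge l_\sigma^2\,\E[u_{s-v}(z)u_{s-v}(z')]\ge l_\sigma^2\,2^ng^2.
\end{equation*}
By \eqref{A} and the choice of $r$,
\begin{equation*}
\E[u_s(y)u_s(y')]\ge\lambda^2\cdot\frac r2\cdot\kappa^2r^{-2d/\alpha}\cdot l_\sigma^2\,2^ng^2\cdot Ar^{(2d-\beta)/\alpha}=2^{n+1}g^2.
\end{equation*}
This completes the induction. Now take $s=t$, $y=y'=x$ and $n=\lfloor t/(2r)\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For the upper bound, fix $t,\gamma>0$ and set
\begin{equation*}
N:=\sup_{0\le s\le t}\ \sup_{y\in\R^d}e^{-\gamma s}\,\E|u_s(y)|^2<\infty.
\end{equation*}
By \eqref{sigma} and the Cauchy--Schwarz inequality, the expectation inside the integral in \eqref{iso} is at most $L_\sigma^2Ne^{\gamma(s-v)}$ when $s\le t$. Taking $y=y'$ and using \eqref{K}, we get
\begin{equation*}
N\le\|u_0\|_\infty^2+\lambda^2L_\sigma^2KN\int_0^\infty e^{-\gamma v}v^{-\beta/\alpha}\,\d v=\|u_0\|_\infty^2+C\lambda^2\gamma^{-2/\theta}N,
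\end{equation*}
where $C:=L_\sigma^2K\int_0^\infty e^{-v}v^{-\beta/\alpha}\,\d v$ is finite because $\beta<\alpha$. With $\gamma=(2C)^{\theta/2}\lambda^\theta$ the last term is $N/2$, so $N\le2\|u_0\|_\infty^2$. This is \eqref{upper}.

For the lower bound, choose $T_0>0$ such that
\begin{equation*}
m:=\int_{B(0,T_0^{1/\alpha})}u_0(z)\,\d z>0.
\end{equation*}
Let $t\ge T_0$ and $|x|\le t^{1/\alpha}$. If $|y-x|\le t^{1/\alpha}$ and $|z|\le T_0^{1/\alpha}$, then $|y-z|\le3t^{1/\alpha}$. So \eqref{kernel}, now with $\tau=t$, gives $g_t(x)\ge\kappa m\,t^{-d/\alpha}$. By Proposition \ref{doubling},
\begin{equation}\label{uniform}
\inf_{x\in B(0,t^{1/\alpha})}\E|u_t(x)|^2\ge\tfrac12\kappa^2m^2\,t^{-2d/\alpha}\exp(c_0\lambda^\theta t)\qquad\text{for all }t\ge T_0.
\end{equation}
For all large $t$ the right side exceeds $\exp(c_0\lambda^\theta t/2)$. This is \eqref{lower}, with $\tilde c=1$ and $\tilde c'=c_0/2$. Any fixed $x$ lies in $B(0,t^{1/\alpha})$ for large $t$, and \eqref{lyap} follows.
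\end{proof}

\begin{remark}
No constant in \eqref{uniform} depends on $\lambda$. So one may instead take $T=T_0$ in \eqref{lower}, with a single $\tilde c$ for all $\lambda\ge\lambda_0$, where $\lambda_0>0$ is arbitrary. In general, $T$ and $\tilde c$ cannot both be uniform down to $\lambda=0$. Indeed, \eqref{iso} and \eqref{upper} show that $\E|u_t(0)|^2\to(\sG u)_t(0)^2$ as $\lambda\to0$, and for integrable $u_0$ this limit tends to zero as $t\to\infty$.
\end{remark}

\section{Proofs of Theorems \ref{excite} and \ref{white}.}

\begin{proof}[Proof of Theorem \ref{excite}]
Fix $t$ and $x$. The function $p_s(y-z)$ has a positive minimum on the compact set where $t/2\le s\le t$, $|y-x|\le t^{1/\alpha}$ and $|z|\le T_0^{1/\alpha}$. Hence $g_t(x)>0$. By Proposition \ref{doubling} and \eqref{upper},
\begin{equation*}
c_0t\lambda^\theta+\log\big(g_t(x)^2/2\big)\le\log\E|u_t(x)|^2\le c't\lambda^\theta+\log c.
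\end{equation*}
For large $\lambda$ the left side is positive. Take logarithms, divide by $\log\lambda$, and let $\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{white}]
The noise entered the proofs above only through \eqref{A}, \eqref{K} and \eqref{iso}. For white noise, \eqref{iso} holds with the measure $f(z,z')\,\d z\,\d z'$ replaced by $\delta_z(\d z')\,\d z$. For this measure, \eqref{A} and \eqref{K} hold with $d=\beta=1$, $A=2$ and $K=\int_\R p_1(z)^2\,\d z$. Since $\beta=1<\alpha$, both proofs apply as written. As $z=z'$ in \eqref{iso}, only $\sigma^2$ appears there, and the sign of $\sigma$ plays no role.
\end{proof}

\section{An extension.}

The proof of the lower bound did not use the boundedness of $u_0$, nor that $u_0$ is a function. Let $u_0$ be a nonzero finite nonnegative measure, and let $u$ be a mild solution with finite second moments for which \eqref{iso} holds. For white noise, such solutions are constructed in \cite{CJKS}. Choose $T_0$ so that $m:=u_0(B(0,T_0^{1/\alpha}))>0$. Then Proposition \ref{doubling}, \eqref{uniform} and \eqref{lower} hold with the same proofs. In particular, this recovers \cite[Theorem 5.1]{FLO}.

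\end{document}
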